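\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathbf q}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\check C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title{\bf Local cohomology of quantizations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every quantization, in equal characteristic, of a commutative graded algebra with Du Bois or $F$-pure singularities has the same local cohomology as that algebra, degree by degree. For such algebras quantization neither destroys nor creates the Cohen--Macaulay property. The same holds for algebras which degenerate to a quantum face ring. In particular, a quantum graded algebra with a straightening law is AS-Cohen--Macaulay if and only if its poset is Cohen--Macaulay. An example shows that this rigidity can be lost under a $2$-cocycle twist.
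\end{abstract}

\tableofcontents

\section*{Introduction.}

Let $\k$ be a field and $R$ a finitely generated commutative connected graded $\k$-algebra. By a \emph{quantization} of $R$ we mean the generic fibre of a flat family of graded algebras, commutative or not, whose special fibre is $R$. Formal deformation quantizations, generic cocycle twists and filtered deformations all give examples.

Rigal and Zadunaisky [RZ1] start from the principle that quantization should preserve the geometric properties which can be expressed homologically. For cocycle twists they obtain an equivalence: a twisted positive affine semigroup algebra is AS-Cohen--Macaulay, AS-Gorenstein or AS-regular exactly when the untwisted one is. Their proof compares the two categories of multigraded modules. A general quantization has no multigrading, and we ask what remains of the equivalence.

One implication always survives, by semicontinuity. For filtered algebras this is the transfer theorem of [RZ2]. The converse fails even for commutative families, since depth may drop under specialization. In the commutative case it is restored by hypotheses on the singularities of the special fibre. This was discovered by Koll\'ar and Kov\'acs [KK1, KK2] and developed in [MSS] and [DDM]. Conca and Varbaro [CV] used it to prove Herzog's conjecture on square-free Gr\"obner degenerations. These proofs apply Hodge theory or the Frobenius map to infinitesimal members of the family, and so use their commutativity. We show that commutativity is needed only for the special fibre.

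\begin{thmA}
Suppose that $R$ is $F$-pure, or that $\k=\mathbb C$ and $R$ is Du Bois. Let $A$ be a quantization of $R$ in equal characteristic. Then $A$ is noetherian, has a balanced dualizing complex, and
\[
\dim H^i_\m(A)_j=\dim H^i_\m(R)_j\qquad\text{for all } i,j.
\]
Hence $A$ is AS-Cohen--Macaulay if and only if $R$ is Cohen--Macaulay. If $R$ is also a domain generated in degree one, the same equivalence holds for the Gorenstein and the regular properties.
\end{thmA}

We also show that the numbers $h^i(X,\mathcal O_X)$ of a Du Bois projective variety are invariant under quantization of any of its homogeneous coordinate rings.

Quantum graded algebras with a straightening law were introduced by Lenagan and Rigal [LR], who proved that they are AS-Cohen--Macaulay when the underlying poset is wonderful. Our second result determines their local cohomology for every poset. It is the noncommutative form of the theorem of [CV].

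\begin{thmB}
Let $B$ be a quantum graded algebra with a straightening law on a poset $\Pi$, over any field. The local cohomology of $B$ is given by Hochster's formula for the order complex of $\Pi$. So is that of every quantization of $B$ in equal characteristic. In particular, $B$ is AS-Cohen--Macaulay if and only if $\Pi$ is Cohen--Macaulay over $\k$.
\end{thmB}

The method is to dominate a noncommutative thickening by a commutative one, using a map which is only linear. Write $R=P/I$ with $P$ a polynomial ring, and send each Laurent monomial to the ordered product of chosen lifts of the variables. This gives a morphism of \v Cech complexes. We show that it kills a power of $I$, so every local cohomology class which lifts to all the rings $P/I^N$ lifts to the noncommutative thickening as well. The calculus of ordered monomials is in the spirit of Kapranov [K]. \v Cech complexes built from Ore sets are due to Van Oystaeyen and Willaert [VOW]. The passage from thickenings to generic fibres follows [KK2] and [CV].

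Our results concern generic fibres. They say nothing about the other special members of a family. In particular they do not settle the Artin--Schelter conjectures, or the question of [AZ] whether every noetherian graded algebra has finite cohomological dimension.

The paper is organized as follows. Section 1 defines quantizations and proves the semicontinuity statements. Section 2 contains the main result, Theorem \ref{main}. In Section 3 we deduce Theorems A and B, and show that Theorem A does not extend to arbitrary cocycle twists of $R$.

\paragraph{Conventions and notation.} Graded algebras are connected, $\mathbb N$-graded and locally finite. Modules are graded left modules, and $\Ext$ is the graded one. For a graded algebra $B$ we put
\[
H^i_\m(M)=\varinjlim_r\Ext^i_B(B/B_{\ge r},M),\qquad h^i_j(B)=\dim H^i_\m(B)_j.
\]
The AS-Cohen--Macaulay, AS-Gorenstein and AS-regular properties are those of [RZ1; Section 2.1].

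\section{Preliminaries on quantizations.}

\subsection{Basic results.}

Let $B$ be a noetherian graded algebra. It has \emph{property $\chi$} if $\Ext^i_B(\k,M)$ is finite dimensional for all $i$ and all finitely generated $M$. In that case
\begin{equation}\label{stab}
H^i_\m(M)_j=\Ext^i_B(B/B_{\ge r},M)_j\qquad\text{for } r\gg0,
\end{equation}
because the kernel and cokernel of the $r$-th transition map are subquotients of sums of spaces $\Ext^l_B(\k,M)_{j+r}$ with $l=i,i+1$. By [VdB; Theorem 6.3], $B$ has a balanced dualizing complex if and only if it has property $\chi$ and finite local cohomological dimension on both sides. The numbers $h^i_j(B)$ do not change under extension of the base field.

\begin{definition} --
Let $W$ be a valuation ring with residue field $\k$ and fraction field $K$. A \emph{deformation} of $B$ over $W$ is a graded $W$-algebra $\A$ whose components are free of finite rank, together with an isomorphism $\A\otimes_W\k\cong B$. The $K$-algebra $A=\A\otimes_WK$ is a \emph{quantization} of $B$. It is \emph{in equal characteristic} if $\operatorname{char}K=\operatorname{char}\k$, and \emph{formal} if $W=\k[[t]]$.
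\end{definition}

Every local domain is dominated by a valuation ring of its fraction field. So the generic fibre of a flat family of graded algebras over an integral scheme is a quantization of any other fibre, after a field extension of the latter.

Filtered algebras fit in as follows. Let $x_1,\dots,x_n$ be homogeneous generators of $B$ and let $v\in\Z^n$. Let $\mathcal B$ be the $\k[s]_{(s)}$-subalgebra of $B\otimes\k(s)$ generated by the elements $s^{-v_i}x_i$. It is a deformation of $\mathcal B/s\mathcal B$, which we call an \emph{initial algebra} of $B$. Thus $B\otimes\k(s)$ is a quantization of each initial algebra of $B$.

\begin{lemma} -- \label{trans}
If $A$ is a quantization of $B$ and $B$ is a quantization of $C$, then $A$ is a quantization of $C$.
\end{lemma}

\begin{proof}
Let $\A$ over $W_1$ and $\mathcal B$ over $W_2$ be the two deformations. The fraction field of $W_2$ is the residue field of $W_1$, so the preimage $W$ of $W_2$ in $W_1$ is a valuation ring. Let $\A'$ be the preimage of $\mathcal B\subset B$ in $\A$. Any lift of a $W_2$-basis of $\mathcal B_j$ is a $W_1$-basis of $\A_j$ and a $W$-basis of $\A'_j$. Hence $\A'$ is a deformation of $C$ over $W$ with generic fibre $A$.
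\end{proof}

\subsection{Semicontinuity.}

The following proposition is a variant of the usual filtered-to-graded arguments, see for instance [RZ2; Section 2]. We include a proof, since we allow arbitrary valuation rings.

\begin{proposition} -- \label{semi}
Let $B$ be a noetherian graded algebra with a balanced dualizing complex, and let $A$ be a quantization of $B$. Then $A$ is noetherian, has a balanced dualizing complex, and $h^i_j(A)\le h^i_j(B)$ for all $i,j$. If $B$ is AS-Cohen--Macaulay, AS-Gorenstein or AS-regular, so is $A$.
\end{proposition}

\begin{proof}
Call a finitely generated graded $\A$-module a \emph{lattice} if its components are free over $W$. Finitely generated torsion-free $W$-modules are free.

Let $\mathcal L$ be a lattice and $\mathcal L'$ a graded submodule such that $\mathcal L/\mathcal L'$ is torsion-free over $W$. Each $\mathcal L'_j$ is a direct summand of $\mathcal L_j$. So $\mathcal L'\otimes\k$ is a submodule of $\mathcal L\otimes\k$, and is finitely generated. By Nakayama's lemma in each degree, lifts of its generators generate $\mathcal L'$. Thus $\mathcal L'$ is a lattice.

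Taking $\mathcal L'=J\cap\A$, for $J$ a graded left ideal of $A$, shows that $A$ is left noetherian. It also follows that each lattice has a resolution by finitely generated free $\A$-modules. Such a resolution remains exact after tensoring with $\k$ or $K$.

Every finitely generated $A$-module is $\mathcal M\otimes K$ for a lattice $\mathcal M$: take the $\A$-span of finitely many homogeneous generators. Let $\mathcal N,\mathcal M$ be lattices, and let $F_\bullet$ be a resolution of $\mathcal N$ as above. Then $\operatorname{Hom}_\A(F_\bullet,\mathcal M)_j$ is a complex of finite free $W$-modules which computes $\Ext$ on both fibres. Therefore
\begin{equation}\label{ineq}
\dim_K\Ext^i_A(\mathcal N\otimes K,\mathcal M\otimes K)_j\le
\dim_\k\Ext^i_B(\mathcal N\otimes\k,\mathcal M\otimes\k)_j .
\end{equation}
With $\mathcal N=W$ this gives property $\chi$ for $A$. With $\mathcal N=\A/\A_{\ge r}$ and (\ref{stab}), it gives
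\[
\dim H^i_\m(\mathcal M\otimes K)_j\le\dim H^i_\m(\mathcal M\otimes\k)_j .
\]
This bounds the local cohomological dimension of $A$ and the numbers $h^i_j(A)$, and it transfers the AS-Cohen--Macaulay property.

By (\ref{ineq}), the injective and global dimensions of $A$ are at most those of $B$. Suppose $\Ext^*_B(\k,B)$ is one dimensional. Then so is $\Ext^*_A(K,A)$, in the same bidegree. Indeed, a bounded below complex of finite free $W$-modules is the sum of a contractible complex and one whose differential vanishes modulo the maximal ideal. All these arguments apply to right modules too, which finishes the proof.
\end{proof}

\begin{lemma} -- \label{formal}
Let $B=\k\langle x_1,\dots,x_n\rangle/(f_1,\dots,f_m)$ be as in Proposition \ref{semi}, with homogeneous relations $f_l$. Let $A$ be a quantization of $B$ in equal characteristic. There exist a subfield $\k_0\subset\k$ containing the coefficients of the $f_l$, an extension $\k'$ of $\k_0$, and a formal quantization $A'$ of $\k'\langle x\rangle/(f_1,\dots,f_m)$, such that $h^i_j(A')=h^i_j(A)$ for all $i,j$.
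\end{lemma}

\begin{proof}
Lift the generators of $B$ to $\A$. By Nakayama's lemma in each degree, $\A=W\langle x\rangle/(g_1,\dots,g_m)$ for homogeneous lifts $g_l$ of the $f_l$.

The ring $W$ contains a prime field. Let $O$ be the subalgebra over this field generated by the coefficients of the $g_l$, localized at its intersection with the maximal ideal of $W$. This is a noetherian local domain, with residue field $\k_0\subset\k$ and fraction field $K_0\subset K$. Put $\A_O=O\langle x\rangle/(g_1,\dots,g_m)$. Its special and generic fibres become $B$ and $A$ after field extensions, so they have the same Hilbert series. Hence the components of $\A_O$ are free over $O$.

If $O$ is a field, take the constant deformation. Otherwise choose a discrete valuation ring of $K_0$ dominating $O$. Its completion is isomorphic to $\k'[[t]]$ by Cohen's theorem, and $\A_O\otimes_O\k'[[t]]$ is the required deformation. Its generic fibre $A'$ and the algebra $A$ are both field extensions of $\A_O\otimes K_0$.
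\end{proof}

\section{Rigidity of local cohomology.}

Throughout this section $P=\k[x_1,\dots,x_n]$ is a commutative polynomial ring whose variables have positive degrees, $I$ is a proper homogeneous ideal, and $R=P/I$. We consider algebras $B$ of two kinds.
\begin{enumerate}
\item[(a)] $B=R$.
\item[(b)] $I$ is generated by monomials, and $B$ is the quotient by the same monomials of a quantum affine space $\k_\q[x_1,\dots,x_n]$, in which $x_ix_l=q_{il}x_lx_i$.
\end{enumerate}
In both cases $B$ is generated by finitely many normal elements which commute up to scalars. So it is noetherian and has a balanced dualizing complex, by [AZ; Theorem 8.8] and [VdB; Theorem 6.3]. The algebra $B^{\rm opp}$ is of the same kind.

In the first two subsections we fix a deformation $\A$ of $B$ over $\k[[t]]$ and homogeneous lifts $y_i\in\A$ of the $x_i$. For $e\ge1$ we write $\A^{(e)}=\A/t^e\A$. This ring is noetherian, because its $t$-adic graded ring is.

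\subsection{\v Cech complexes.}

For $F\subset\{1,\dots,n\}$, let $P_F$ and $B_F$ be obtained from $P$ and $B$ by inverting the $x_i$ with $i\in F$. Let $\Sigma_F$ be the set of homogeneous elements of $\A^{(e)}$ whose image in $B$ is a monomial in these $x_i$, times a nonzero scalar.

The set $\Sigma_F$ is an Ore set. Indeed, let $\sigma\in\Sigma_F$ and $a\in t^s\A^{(e)}$. Monomials are normal in $B$, so there is $a'$ with $\sigma a-a'\sigma\in t^{s+1}\A^{(e)}$. By descending induction on $s$, there is $\sigma'\in\Sigma_F$ with $\sigma'(\sigma a-a'\sigma)\in\A^{(e)}\sigma$. Hence $\sigma'\sigma a\in\A^{(e)}\sigma$. The right Ore condition is proved in the same way.

Let $\A^{(e)}_F$ be the localization at $\Sigma_F$, which may be zero. Localization is exact, so $t^s\A^{(e)}_F/t^{s+1}\A^{(e)}_F\cong B_F$ for $0\le s<e$. The canonical maps between these rings, with the usual signs, define a complex
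\[
\C(\A^{(e)}):\qquad
\A^{(e)}\longrightarrow\bigoplus_{|F|=1}\A^{(e)}_F\longrightarrow\bigoplus_{|F|=2}\A^{(e)}_F\longrightarrow\cdots
\]
which begins in cohomological degree $0$. For $e=1$ we write $\C(B)$. For a $P$-module $M$, we write $\C(M)$ for the ordinary \v Cech complex on $x_1,\dots,x_n$.

For an $\A$-module $N$ let $\Gamma(N)$ be the submodule of elements killed by some $\A_{\ge r}$. Its derived functors are
\[
\HH^i(N)=\varinjlim_r\Ext^i_\A(\A/\A_{\ge r},N).
\]
The modules $\A/\A_{\ge r}$ are flat over $\k[[t]]$. So $\HH^i(N)=H^i_\m(N)$ when $N$ is a $B$-module.

\begin{lemma} -- \label{cech}
There are isomorphisms $\HH^i(\A^{(e)})\cong H^i(\C(\A^{(e)}))$, compatible with the reduction maps $\A^{(e)}\to B$.
\end{lemma}

\begin{proof}
We show that both natural maps
\[
R\Gamma(\A^{(e)})\longleftarrow R\Gamma(\C(\A^{(e)}))\longrightarrow\C(\A^{(e)})
\]
are quasi-isomorphisms. Filtering by powers of $t$, we may assume $e=1$.

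If $l\in F$, then $B_F$ is a module over the flat localization $B_{\{l\}}$, and $B_{\{l\}}\otimes_B(B/B_{\ge r})=0$. Hence $R\Gamma(B_F)=0$ for $F\neq\emptyset$. This settles the left map.

The complex $B_{\{l\}}\otimes_B\C(B)$ is the cone of an identity map, up to shift, so it is acyclic. Thus each class in $H^*(\C(B))$ is killed by a power of every $x_l$, and so by some $B_{\ge r}$. The higher local cohomology of a torsion module vanishes. This settles the right map.
\end{proof}

\subsection{Ordered monomials.}

For each $F$ we define a homogeneous $\k$-linear map
\[
\ord:P_F\longrightarrow\A^{(e)}_F,\qquad x^a\longmapsto y_1^{a_1}y_2^{a_2}\cdots y_n^{a_n}.
\]
Here $a_i\in\Z$ for $i\in F$, and $a_i\ge0$ otherwise. These maps are not multiplicative. They do commute with enlarging $F$, so they form a morphism of complexes $\C(P)\to\C(\A^{(e)})$.

For $e=1$ the map $\ord:P_F\to B_F$ is onto, with kernel $IP_F$. This is clear in case (a). In case (b), the ordered Laurent monomials outside $IP_F$ form a basis of $B_F$ and the others vanish. Hence
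\begin{equation}\label{same}
\ord:\C(R)\xrightarrow{\ \sim\ }\C(B).
\end{equation}

\begin{proposition} -- \label{kill}
For each $e$ there exists $N$ such that the map $\ord:P_F\to\A^{(e)}_F$ vanishes on $I^NP_F$ for all $F$.
\end{proposition}

\begin{proof}
Fix $F$, and put $S=\A^{(e)}_F$ and $J=IP_F$. Recall that $t^eS=0$.

\medskip\noindent\emph{Case (a).} We need a larger family of maps. For $u=(u_0,\dots,u_n)\in S^{n+1}$ define a linear map $\varphi_u:P_F\to S$ by
\[
\varphi_u(x^a)=u_0\,y_1^{a_1}\,u_1\,y_2^{a_2}\,u_2\cdots y_n^{a_n}\,u_n .
\]
For an ideal $\mathfrak a$ of $P_F$, let $\Phi(\mathfrak a)$ be the sum of the spaces $\varphi_u(\mathfrak a)$ over all $u$. It is a two-sided ideal of $S$, and it contains $\ord(\mathfrak a)$.

Let $\partial_l^{(p)}$ be the Hasse derivative, which sends $x^a$ to $\binom{a_l}{p}x^ax_l^{-p}$. By the Leibniz rule it maps $J^N$ into $J^{N-p}$.

Since $S/tS$ is commutative, we have $[S,t^sS]\subset t^{s+1}S$. In particular $\operatorname{ad}y_l$ is nilpotent. Left multiplication by $y_l$ is the sum of the commuting operators $\operatorname{ad}y_l$ and right multiplication by $y_l$. So for every permitted exponent $a_l$,
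\begin{equation}\label{binom}
y_l^{a_l}y_i=y_iy_l^{a_l}+\sum_{p=1}^{e-1}\binom{a_l}{p}(\operatorname{ad}y_l)^p(y_i)\,y_l^{a_l-p},
\end{equation}
and $(\operatorname{ad}y_l)^p(y_i)\in tS$ for $p\ge1$.

In the product $\varphi_u(x_ix^a)$, move the additional factor $y_i$ to the far left. Crossing a factor $u_l$ creates an error term $t\varphi_{u'}(x^a)$. By (\ref{binom}), crossing $y_l^{a_l}$ creates error terms $t\varphi_{u'}(\partial_l^{(p)}x^a)$ with $p<e$. The tuples $u'$ which occur do not depend on $a$. By linearity, for $N\ge e$,
\[
\varphi_u(x_ig)\in y_i\,\varphi_u(g)+t\,\Phi(J^{N-e})\qquad\text{for all } g\in J^N .
\]

The space $J^N$ is stable under multiplication by the variables, and $\Phi(J^{N-e})$ is an ideal. So we may iterate this formula along each monomial of an element $f\in I$. We get
\[
\varphi_u(fg)\in\ord(f)\,\varphi_u(g)+t\,\Phi(J^{N-e})\qquad\text{for all } g\in J^N .
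\]
Since $f\in I$, we have $\ord(f)\in tS$. The products $fg$ span $J^{N+1}$, so
\[
\Phi(J^{N+1})\subset t\,\Phi(J^{N-e}).
\]
Applying this $e$ times gives $\Phi(J^{e(e+1)})\subset t^eS=0$.

\medskip\noindent\emph{Case (b).} Call \emph{letters} the elements $y_1,\dots,y_n$ and the $y_i^{-1}$ with $i\in F$. Words in these letters span $S$ over $\k[[t]]$, since they span $S/tS$. Any two letters $z,z'$ satisfy $zz'-cz'z\in tS$ for some $c\in\k^\times$.

Take one of the monomial generators of $I$, and let $x^b$ be obtained from it by deleting the variables indexed by $F$. Then $x^b=0$ in $B_F$, so $\ord(x^b)\in tS$. If $b=0$, then $S=0$ and there is nothing to prove. Otherwise let $\Psi_N$ be the $\k[[t]]$-span of the words in which each $y_l$, $l\notin F$, occurs at least $Nb_l$ times. This is a two-sided ideal.

Let $N\ge2$ and consider one of these words. Interchanging two adjacent letters multiplies it by a nonzero scalar, up to an error term. In the error term those two letters are replaced by an element of $tS$, so it lies in $t\Psi_{N-2}$. After finitely many interchanges the word becomes $\ord(x^b)$ times a word of $\Psi_{N-1}$, and this product lies in $t\Psi_{N-1}$. Hence $\Psi_N\subset t\Psi_{N-2}$, and therefore $\Psi_{2e}=0$.

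Suppose $I$ has $m\ge1$ monomial generators. Each monomial of $J^{2em}$ is divisible in $P_F$ by the $2e$-th power of one of them. Its image under $\ord$ lies in the corresponding $\Psi_{2e}$, and so it is zero.
\end{proof}

\subsection{The rigidity theorem.}

\begin{definition} --
We say that $R=P/I$ is \emph{full in degree $j$} if the map $H^i_\m(P/I^N)_j\to H^i_\m(R)_j$ is surjective for all $i$ and all $N\ge1$. We say that $R$ is \emph{full} if this holds for every $j$.
\end{definition}

This is the graded form of the cohomological fullness of [DDM]. It involves only commutative rings, and it is insensitive to extension of the base field.

\begin{theorem} -- \label{main}
Let $B$ be of kind (a) or (b), and suppose that $R$ is full in degree $j$. Let $A$ be a quantization of $B$ in equal characteristic. Then
\[
h^i_j(A)=h^i_j(A^{\rm opp})=h^i_j(R)\qquad\text{for all } i.
\]
\end{theorem}

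\begin{proof}
It suffices to treat $h^i_j(A)$. Present $B$ by the commutation relations and by generators of $I$. Lemma \ref{formal} then replaces $B$ with an algebra of the same kind, and $R$ with a ring which is again full in degree $j$ and has the same numbers $h^i_j$. So we may assume that $A$ comes from a deformation $\A$ over $\k[[t]]$.

Fix $e$ and choose $N$ as in Proposition \ref{kill}. We obtain morphisms of complexes
\[
\C(P/I^N)\xrightarrow{\ \ord\ }\C(\A^{(e)})\longrightarrow\C(B)\cong\C(R).
\]
By (\ref{same}), their composite is induced by the projection $P/I^N\to R$. It is therefore surjective on cohomology in degree $j$. By Lemma \ref{cech}, the reduction map
\[
\rho_e:\HH^i(\A^{(e)})_j\longrightarrow H^i_\m(B)_j
\]
is surjective for all $i$ and $e$, and $H^i_\m(B)_j\cong H^i_\m(R)_j$.

Next we check that the $\k[[t]]$-module $\HH^i(\A)_j$ is finitely generated. Each component of $\Ext^i_\A(\k[[t]],\A)$ is finitely generated, and its reduction modulo $t$ embeds in the corresponding component of $\Ext^i_B(\k,B)$. By property $\chi$ and Nakayama's lemma, almost all these components vanish. As in (\ref{stab}), it follows that $\HH^i(\A)_j=\Ext^i_\A(\A/\A_{\ge r},\A)_j$ for $r\gg0$. So this module is finitely generated, and its rank is $h^i_j(A)$.

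Consider the morphism of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&\A&\xrightarrow{\ t^e\ }&\A&\to&\A^{(e)}&\to&0\\
&&\big\downarrow{\scriptstyle t^{e-1}}&&\big\|&&\big\downarrow\\
0&\to&\A&\xrightarrow{\ t\ }&\A&\to&B&\to&0.
\end{array}
\]
Let $\delta_e$ and $\delta_1$ be the connecting maps of the two rows, with values in $\HH^{i+1}(\A)_j$. Then $\delta_1\rho_e=t^{e-1}\delta_e$. Since $\rho_e$ is onto, the image of $\delta_1$ lies in $t^{e-1}\HH^{i+1}(\A)_j$ for every $e$. By Krull's intersection theorem, $\delta_1=0$.

This holds for all $i$. So every $\HH^i(\A)_j$ is free over $\k[[t]]$, with reduction $H^i_\m(B)_j$. Comparing ranks gives the result.
\end{proof}

The conclusion passes to many special fibres which are not themselves of kind (a) or (b).

\begin{corollary} -- \label{iterate}
Let $B$ be of kind (a) or (b), with $R$ full. Let $D$ be a graded algebra which either is a quantization of $B$ in equal characteristic, or has $B$ as an initial algebra. Let $A$ be $D$, or any quantization of $D$ in equal characteristic. Then $A$ is noetherian, has a balanced dualizing complex, and
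\[
h^i_j(A)=h^i_j(A^{\rm opp})=h^i_j(R)\qquad\text{for all } i,j.
\]
\end{corollary}

\begin{proof}
In the first case $A$ is a quantization of $B$ by Lemma \ref{trans}. Apply Proposition \ref{semi} and Theorem \ref{main}.

In the second case $D\otimes\k(s)$ is a quantization of $B$. Let $K$ be the base field of $A$. The Gauss extension to $K(s)$ of the given valuation has residue field $\k(s)$. So $A\otimes K(s)$ is a quantization of $D\otimes\k(s)$, and the first case applies to it. Noetherianity, property $\chi$, finiteness of the local cohomological dimension and the numbers $h^i_j$ all descend along $K\subset K(s)$.
\end{proof}

\section{Applications.}

\subsection{Du Bois and $F$-pure algebras.}

We use the following commutative result. Let $(R',\m')$ be a local ring which is either $F$-pure, or Du Bois and essentially of finite type over $\mathbb C$. Let $R''\to R'$ be a surjection with nilpotent kernel, from a noetherian local ring of the same characteristic (essentially of finite type over $\mathbb C$ in the second case). Then the induced maps on local cohomology at the maximal ideals are surjective. See [MSS] for the Du Bois case and [DDM] for both. Applying this to $P/I^N\to R$ at the irrelevant ideal shows that $F$-pure and Du Bois graded algebras are full. So the following theorem contains Theorem A.

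\begin{theorem} -- \label{equiv}
Let $R$ be a full commutative graded algebra, and let $A$ be a quantization of $R$ in equal characteristic. Then $A$ is noetherian, has a balanced dualizing complex, and $h^i_j(A)=h^i_j(R)$ for all $i,j$. Moreover:
\begin{enumerate}
\item $A$ is AS-Cohen--Macaulay if and only if $R$ is Cohen--Macaulay.
\item If $R$ is a domain, then $A$ is AS-Gorenstein if and only if $R$ is Gorenstein.
\item If $R$ is generated in degree one, then $A$ is AS-regular if and only if $R$ is a polynomial ring.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence and item 1 follow from Proposition \ref{semi} and Theorem \ref{main}. Proposition \ref{semi} also gives the ``if'' parts of items 2 and 3.

Suppose that $A$ is AS-Gorenstein of dimension $d$. Then $H^i_\m(A)=0$ for $i\ne d$, and the graded dual of $H^d_\m(A)$ has the Hilbert series of a shift of $A$ [AZ; Theorem 8.1]. Hence $R$ is Cohen--Macaulay, and its canonical module $\omega$ has the Hilbert series of a shift $R(a)$. We conclude by Stanley's argument. The module $\omega$ is torsion-free over the domain $R$. So a nonzero element of lowest degree defines an injection $R(a)\to\omega$, which is bijective by comparison of Hilbert series.

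Suppose that $A$ is AS-regular. The common Hilbert series of $A$ and $R$ is then $1/p(z)$, with $p\in\Z[z]$. It also equals $h(z)/(1-z)^d$, where $d=\dim R$, $h\in\Z[z]$, $h(0)=1$ and $h(1)\neq0$. Thus $h$ divides $(1-z)^d$, which forces $h=1$. So $R$ is generated by $d$ elements, and is a polynomial ring.
\end{proof}

In degree zero we need no hypothesis at the vertex of the cone. We write $H^i(\operatorname{Proj}A,\mathcal O)$ for the cohomology of the structure sheaf in the sense of [AZ].

\begin{corollary} --
Let $R$ be a commutative graded $\mathbb C$-algebra generated in degree one, such that $X=\operatorname{Proj}R$ is nonempty and Du Bois (for instance smooth). For every quantization $A$ of $R$ and every $i$,
\[
\dim H^i(\operatorname{Proj}A,\mathcal O)=\dim H^i(X,\mathcal O_X).
\]
\end{corollary}

\begin{proof}
Put $X_N=\operatorname{Proj}P/I^N$. The map $H^i(X^{\rm an},\mathbb C)\to H^i(X,\mathcal O_X)$ is surjective [DB], and it factors through $H^i(X_N,\mathcal O_{X_N})$.

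The degree zero part of $H^{i+1}_\m(P/I^N)$ is $H^i(X_N,\mathcal O_{X_N})$ for $i\ge1$, and $H^0(X_N,\mathcal O_{X_N})/\mathbb C$ for $i=0$. Also $H^0_\m(R)_0=0$. So $R$ is full in degree $0$, and Theorem \ref{main} applies. The same formulas relate $H^{i+1}_\m(A)_0$ to $H^i(\operatorname{Proj}A,\mathcal O)$, by [AZ; Proposition 7.2].
\end{proof}

\subsection{Quantum algebras with a straightening law.}

Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$, and let $I$ be its Stanley--Reisner ideal, so that $R=\k[\Delta]$. We call the algebra $B=\k_\q[\Delta]$ of kind (b) a \emph{quantum face ring}.

The ring $\k[\Delta]$ is full, as is well known. Indeed, by Hochster's theorem [BH; Section 5.3] its local cohomology lies in multidegrees $a\in\Z^n$ with all $a_i\le0$. In such a multidegree the complexes $\C(P/I^N)$ and $\C(R)$ coincide. Both have one basis vector for each face of $\Delta$ containing the support of $a$.

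Corollary \ref{iterate}, together with Hochster's formula and Reisner's criterion [BH; Section 5.3], gives the following.

\begin{theorem} -- \label{hoch}
Let $D$ be a graded algebra which has $\k_\q[\Delta]$ as an initial algebra, and let $d_l=\deg x_l$. Let $A$ be $D$, or any quantization of $D$ in equal characteristic. Then
\[
\sum_jh^i_j(A)\,z^j=\sum_{F\in\Delta}\dim_\k\widetilde H^{\,i-|F|-1}(\operatorname{lk}_\Delta F;\k)\prod_{l\in F}\frac{z^{-d_l}}{1-z^{-d_l}} ,
\]
and the same formula holds for $A^{\rm opp}$. In particular, $A$ is AS-Cohen--Macaulay if and only if $\Delta$ is Cohen--Macaulay over $\k$.
\end{theorem}

We recall the definition from [LR]. Let $D$ be a graded algebra generated by a finite poset $\Pi$ of homogeneous elements of positive degree. A \emph{standard monomial} is a product $\alpha_1\cdots\alpha_r$ with $\alpha_1\le\dots\le\alpha_r$. Given $\alpha,\beta\in\Pi$, call a \emph{lower term} an element $\lambda$ or $\lambda\mu$, where $\lambda\le\mu$ are in $\Pi$ and $\lambda<\alpha,\beta$. Then $D$ is a \emph{quantum graded algebra with a straightening law} on $\Pi$ if:
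\begin{enumerate}
\item the standard monomials are linearly independent;
\item for incomparable $\alpha,\beta$, the product $\alpha\beta$ is a linear combination of lower terms;
\item for all $\alpha,\beta$ there is $c_{\alpha\beta}\in\k^\times$ such that $\alpha\beta-c_{\alpha\beta}\beta\alpha$ is a linear combination of lower terms.
\end{enumerate}

Theorem B follows from Theorem \ref{hoch} and the next lemma, which is the quantum form of the classical degeneration to the discrete algebra [DEP].

\begin{lemma} --
A quantum graded algebra with a straightening law on $\Pi$ has an initial algebra of the form $\k_\q[\Delta]$, where $\Delta$ is the order complex of $\Pi$.
\end{lemma}

\begin{proof}
Let $r(\alpha)$ be the maximal length of a chain ascending from $\alpha$, and put $v(\alpha)=3^{r(\alpha)}$. If $\lambda<\alpha,\beta$, then $v(\lambda)>v(\alpha)+v(\beta)$.

Let $\mathcal D$ be the $\k[s]_{(s)}$-algebra generated by the elements $y_\alpha=s^{-v(\alpha)}\alpha$. Multiply the relations 2 and 3 by $s^{-v(\alpha)-v(\beta)}$. All lower terms then fall in $s\mathcal D$. So in $\mathcal D/s\mathcal D$ the $y_\alpha$ commute up to nonzero scalars, and the product of two incomparable ones is zero. This gives a surjection $\k_\q[\Delta]\to\mathcal D/s\mathcal D$ for a suitable $\q$.

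The dimension of $\k_\q[\Delta]_j$ is the number of standard monomials of degree $j$. By condition 1 this is at most $\dim D_j=\dim(\mathcal D/s\mathcal D)_j$. So the surjection is an isomorphism.
\end{proof}

\subsection{A twist which is not rigid.}

The properties studied in [RZ1] are invariant under cocycle twists. One might therefore expect Theorem A to hold for every twist of $R$. It does not, even when $R$ is a face ring. The grading used for the twist below is not the monomial one.

\begin{example} -- \rm
Assume $\operatorname{char}\k\ne2$. Let $\Delta$ be the complete graph on four vertices, viewed as a one dimensional complex. Put $S=\k[\Delta]$, with its standard grading, and $X=\operatorname{Proj}S$. Let $G=(\Z/2)^2$ and
\[
R=\k\oplus(S_{>0}\otimes\k[G]).
\]
Since $\k[G]\cong\k^4$, this is the face ring of four disjoint copies of $\Delta$. It is full and not Cohen--Macaulay. By Theorem \ref{equiv}, none of its quantizations in equal characteristic is AS-Cohen--Macaulay.

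Now use the $G$-grading to twist $R$ by the cocycle $\alpha((a,b),(c,d))=(-1)^{bc}$. Since $\k^\alpha[G]\cong M_2(\k)$, the twist is
\[
B=\k\oplus(S_{>0}\otimes M_2(\k)).
\]
Local cohomology can be computed over the central subring $S$ [AZ; Lemma 8.2]. We find $H^1_\m(B)\cong M_2(\k)/\k$ and $H^2_\m(B)\neq0$, so $B$ is not AS-Cohen--Macaulay. We claim that it has a formal quantization which is.

Put $V=\k[[t]]$ and $K=\k((t))$. The charts $x_u\ne0$ cover $X_V$, and no three of them meet. So any choice of matrices $g_{uv}=g_{vu}^{-1}\in GL_2(V)$ defines a vector bundle $\mathcal E$ with these constant transition functions. Take
\[
g_{23}=1+tE_{12},\qquad g_{24}=1+tE_{21},
\]
and the identity matrix on the other four edges. Set
\[
\A=V\oplus\bigoplus_{j>0}H^0(X_V,\mathcal End(\mathcal E)(j)).
\]
The transition functions are constant, so sections split according to monomials. For $j>0$, each monomial of $S_j$ contributes one copy of $M_2(V)$. Since $g_{uv}\equiv1$ modulo $t$, the algebra $\A$ is a deformation of $B$.

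Over $K$, the bundle $\mathcal End(\mathcal E)(j)$ has no sections for $j<0$, because $\mathcal E$ is trivial on each line of $X$. Its sections for $j=0$ are the matrices commuting with $g_{23}$ and $g_{24}$, that is, the scalars. Hence
\[
A=\A\otimes K=\bigoplus_{j\in\Z}H^0(X_K,\mathcal End(\mathcal E)(j)).
\]
So $A$ is a finite module of depth two over the two dimensional central subring $S\otimes K$. It is therefore AS-Cohen--Macaulay.
\end{example}

Thus $R$ and its twist $B$ have the same local cohomology, but their quantizations behave differently.

\section*{References.}

\noindent[AZ] M. Artin, J.J. Zhang. Noncommutative projective schemes. Adv. Math. 109 (1994), 228--287.

\noindent[BH] W. Bruns, J. Herzog. Cohen--Macaulay rings. Cambridge University Press, 1993.

\noindent[CV] A. Conca, M. Varbaro. Square-free Gr\"obner degenerations. Invent. Math. 221 (2020), 713--730.

\noindent[DDM] H. Dao, A. De Stefani, L. Ma. Cohomologically full rings. Int. Math. Res. Not. (2021), 13508--13545.

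\noindent[DEP] C. De Concini, D. Eisenbud, C. Procesi. Hodge algebras. Ast\'erisque 91 (1982).

\noindent[DB] P. Du Bois. Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere. Bull. Soc. Math. France 109 (1981), 41--81.

\noindent[K] M. Kapranov. Noncommutative geometry based on commutator expansions. J. Reine Angew. Math. 505 (1998), 73--118.

\noindent[KK1] J. Koll\'ar, S. Kov\'acs. Log canonical singularities are Du Bois. J. Amer. Math. Soc. 23 (2010), 791--813.

\noindent[KK2] J. Koll\'ar, S. Kov\'acs. Deformations of log canonical and $F$-pure singularities. Algebr. Geom. 7 (2020), 758--780.

\noindent[LR] T.H. Lenagan, L. Rigal. Quantum graded algebras with a straightening law and the AS-Cohen--Macaulay property for quantum determinantal rings and quantum Grassmannians. J. Algebra 301 (2006), 670--702.

\noindent[MSS] L. Ma, K. Schwede, K. Shimomoto. Local cohomology of Du Bois singularities and applications to deformations in families. Compos. Math. 153 (2017), 2147--2170.

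\noindent[RZ1] L. Rigal, P. Zadunaisky. Twisted semigroup algebras. Algebr. Represent. Theory 18 (2015), 1155--1186.

\noindent[RZ2] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag and Schubert varieties. arXiv:1902.07675.

\noindent[VdB] M. Van den Bergh. Existence theorems for dualizing complexes over non-commutative graded and filtered rings. J. Algebra 195 (1997), 662--679.

\noindent[VOW] F. Van Oystaeyen, L. Willaert. Cohomology of schematic algebras. J. Algebra 185 (1996), 74--84.

\end{document}
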